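\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lp}{\mathcal{L}_{p,d}}
\newcommand{\eps}{\varepsilon}

\title{Exact constants in subcritical Fourier uncertainty principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $0<\alpha<1$ and $0<p,q\le\infty$. We prove that the best constant in
$$|f(y)|\le M(y)\big(\|f(x)e^{\pi\alpha|x|^2}\|_p+\|\widehat f(\xi)e^{\pi\alpha|\xi|^2}\|_q\big)$$
satisfies
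$$M(y)\sim \Lp\,(1-\alpha^2)^{\frac d{2p}}|y|^{\frac dp}e^{-\pi\alpha|y|^2},\qquad |y|\to\infty,$$
where $\Lp$ is the sharp Nikolskii constant of the unit ball. Saucedo and Tikhonov had found the order of $M(y)$ for $p>1$, $q\ge1$. We also give two-sided estimates which are uniform as $\alpha$ tends to the critical value $1$, and we solve their problem on weights given by power series.
\end{abstract}

\maketitle

\section{Introduction}

The Fourier transform on $\R^d$ is normalized by
$$\widehat f(\xi)=\int_{\R^d}f(x)e^{-2\pi i\langle x,\xi\rangle}dx .$$
By Hardy's uncertainty principle \cite{Hardy}, only multiples of $e^{-\pi|x|^2}$ are bounded, together with their Fourier transforms, by a multiple of this Gaussian. Cowling and Price \cite{CP} considered the condition
\begin{equation}\label{class}
\|f(x)e^{\pi\alpha|x|^2}\|_p+\|\widehat f(\xi)e^{\pi\alpha|\xi|^2}\|_q<\infty
\end{equation}
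with $1\le p,q\le\infty$, and showed that it forces $f=0$ if $\alpha=1$ and $\min(p,q)<\infty$.

In the subcritical case $0<\alpha<1$ there are many such functions, and one asks how large they can be at a given point. Let $X_\alpha$ be the set of non-zero $f\in L_1+L_2$ satisfying \eqref{class}. These functions have continuous representatives (Lemma \ref{apriori}), and we put
$$M(y):=\sup_{f\in X_\alpha}\frac{|f(y)|}{\|f(x)e^{\pi\alpha|x|^2}\|_p+\|\widehat f(\xi)e^{\pi\alpha|\xi|^2}\|_q}.$$
Kulikov, Oliveira and Ramos \cite{KOR} proved that the elements of $X_\alpha$ are $O(e^{-(1-\eps)\pi\alpha|y|^2})$ for every $\eps>0$. Saucedo and Tikhonov \cite{ST} then obtained
\begin{equation}\label{ST}
M(y)\approx_{\alpha,d,p,q}(1+|y|)^{\frac dp}e^{-\pi\alpha|y|^2},\qquad 1<p\le\infty,\quad 1\le q\le\infty,
\end{equation}
as well as the upper bound for $p=1$. To our knowledge this is the best estimate available. Recent work in related directions concerns Hermite expansions \cite{NTV}, the harmonic oscillator \cite{RR,Ch} and uniqueness thresholds for general weights \cite{Neyt}.

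Relation \eqref{ST} leaves open the case $p=1$, the value of the constants, and their behaviour as $\alpha\to1$. We address all three. The answer involves the sharp Nikolskii constant
$$\Lp:=\sup\Big\{\frac{|F(0)|}{\|F\|_p}:\ 0\ne F\in\mathcal S(\R^d),\ \operatorname{supp}\widehat F\subset\{|\xi|\le1\}\Big\},$$
which is finite for $0<p\le\infty$; see \cite{BCOS,Gor} for its study.

\begin{theorem}\label{th1}
Let $0<\alpha<1$ and $0<p,q\le\infty$. Then \eqref{ST} holds, and
$$\lim_{|y|\to\infty}|y|^{-\frac dp}e^{\pi\alpha|y|^2}M(y)=\Lp\,(1-\alpha^2)^{\frac d{2p}}.$$
\end{theorem}

To describe the dependence on $\alpha$ for all $y$, we set
$$\kappa:=\sqrt{1-\alpha^2},\qquad \rho:=\sqrt{\kappa/\alpha},\qquad \mu:=\sqrt{\alpha\kappa},$$
and measure each of the two norms at its own scale:
$$N_1(f):=\rho^{\frac dp}\|f(x)e^{\pi\alpha|x|^2}\|_p,\qquad N_2(f):=\alpha^{-\frac d2}\mu^{\frac dq}\|\widehat f(\xi)e^{\pi\alpha|\xi|^2}\|_q .$$

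\begin{theorem}\label{th2}
Let $0<p\le\infty$ and $1\le q\le\infty$. For all $0<\alpha<1$ and $y\in\R^d$,
$$\mathcal M(y):=\sup_{f\in X_\alpha}\frac{|f(y)|e^{\pi\alpha|y|^2}}{N_1(f)+N_2(f)}\approx_{d,p,q}(1+\mu|y|)^{\frac dp},$$
with constants independent of $\alpha$. Moreover, $(\mu|y|)^{-d/p}\mathcal M(y)\to\Lp$ as $\mu|y|\to\infty$, uniformly in $\alpha$. For $0<q<1$ both statements hold in every range $0<\alpha_0\le\alpha<1$, with constants depending also on $\alpha_0$.
\end{theorem}

If $p=q$ and $\alpha\ge\frac12$, the factors in $N_1$ and $N_2$ are both comparable to $\kappa^{d/(2p)}$. This gives the following sharp quantitative form of the Cowling--Price theorem.

\begin{corollary}
Let $0<p=q\le\infty$. For $\frac12\le\alpha<1$ and $y\in\R^d$,
$$M(y)\approx_{d,p}\big((1-\alpha)^{\frac14}+(1-\alpha)^{\frac12}|y|\big)^{\frac dp}e^{-\pi\alpha|y|^2}.$$
\end{corollary}

Our last theorem answers the open problem in \cite[Section 5]{ST}. For $a_m\ge0$ let
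$$w(x)^2=\sum_{m>d/2}\frac{a_m}{m!}|x|^{2m},\qquad S_w(D)=\sum_{m>d/2}a_mD^{-2m}.$$
Let $\mathcal G$ be the set of $D>0$ with this property: whenever $S_w(D)=\infty$, the only $f\in L_1$ with $fw,\widehat fw\in L_2$ is $f=0$. It is shown in \cite{ST} that $\sqrt{2\pi}\le\inf\mathcal G<\infty$, the lower bound coming from the Gaussian, and the problem is to find $\inf\mathcal G$. Write
$$J_m(f):=\big\||x|^mf\big\|_2^2+\big\||\xi|^m\widehat f\big\|_2^2 .$$

\begin{theorem}\label{th3}
Let $D_*:=2^{-2/3}\sqrt\pi\,e^{-6\zeta'(-1)}=3.0125\ldots$, where $\zeta$ is the Riemann zeta function. Every non-zero $f\in L_1+L_2$ satisfies
\begin{equation}\label{moments}
\liminf_{m\to\infty}\big(J_m(f)/m!\big)^{1/m}\ge D_*^{-2},
\end{equation}
with equality for some radial Schwartz function. Consequently, $\inf\mathcal G=D_*$ in every dimension.
\end{theorem}

\begin{remark}
(i) One has $\mathcal L_{\infty,d}=1$, and $\mathcal L_{2,d}^2$ is the volume of the unit ball. Also, $\mathcal L_{1,1}=1.0818\ldots$ is twice the H\"ormander--Bernhardsson constant, see \cite{BCOS}. For $d=1$ and $p=2$, Theorem \ref{th1} reads
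$$M(y)^2\sim2\sqrt{1-\alpha^2}\,|y|e^{-2\pi\alpha y^2}.$$

(ii) The proof shows that the limit in Theorem \ref{th1} is unchanged if the norm of $\widehat f$ is multiplied by a positive constant. By dilation, if the weight on $\widehat f$ is $e^{\pi\beta|\xi|^2}$ with $0<\alpha\beta<1$, the limit is $\Lp(\alpha/\beta-\alpha^2)^{d/(2p)}$.

(iii) If \eqref{class} holds with $\alpha=1$ and $p,q<\infty$, then $N_1(f)+N_2(f)\to0$ as $\alpha\to1$. So Theorem \ref{th2} gives $f=0$.
\end{remark}

{\it Notation.} For $z=x+iv\in\C^d$ we write $z^2=z_1^2+\dots+z_d^2$ and $|z|^2=|x|^2+|v|^2$. To a function $f$ we always associate
$$g(x):=f(x)e^{\pi\alpha|x|^2},\qquad h(\xi):=\widehat f(\xi)e^{\pi\alpha|\xi|^2},$$
and to a point $y$ the number $r:=\mu|y|$. Note that $\mu=\alpha\rho$ and $\mu\rho=\kappa$. In Sections \ref{sec3} and \ref{sec4}, the constants $C$ and those implied by $\lesssim$ and $\approx$ depend only on $d,p,q$, on displayed subscripts and, if $q<1$, on $\alpha_0$.

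{\it Outline of the paper.} Section \ref{sec2} contains a local Nikolskii inequality and a weak form of the upper bound. The upper and lower bounds in Theorems \ref{th1} and \ref{th2} are proved in Sections \ref{sec3} and \ref{sec4}. In Section \ref{sec5} we prove Theorem \ref{th3} and give an application to the harmonic oscillator.

\section{Motivation}\label{sec2}

\subsection{Localization lemma and a weak upper bound}
The upper bound in \cite{ST} rests on Nikolskii inequalities for algebraic polynomials. To keep the constant, we work with bandlimited functions instead.

\begin{lemma}\label{local}
Let $0<p\le\infty$, $R\ge0$, $\Lambda\ge1$ and $\eps>0$. Let $G$ be entire on $\C^d$ with
$$|G(x+iv)|\le K\exp\big(-\pi|x|^2+2\pi R|v|+\pi\Lambda|v|^2\big).$$
Then, for every $T\ge1$ and with $C=C(d,p,\Lambda,\eps)$,
$$|G(0)|\le(1+\eps)\Lp(R+2T)^{\frac dp}\|G\|_p+CK(R+T)^{d+\frac dp}e^{-T^2/\Lambda}.$$
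\end{lemma}

\begin{proof}
By Cauchy's estimates, $G$ is a Schwartz function on $\R^d$. For $|\xi|>R$ put $t=(|\xi|-R)/\Lambda$, and move the integration in the formula for $\partial^\beta\widehat G(\xi)$ to $\R^d-it\xi/|\xi|$. This gives
$$|\partial^\beta\widehat G(\xi)|\le C_\beta K(1+t)^{|\beta|}e^{-2\pi t(|\xi|-R)+\pi\Lambda t^2}\le C_{\beta,\Lambda}Ke^{-2(|\xi|-R)^2/\Lambda}.$$
Fix a smooth $\psi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Write $G=G_1+G_2$, where $\widehat G_1(\xi)=\psi((|\xi|-R)/T)\widehat G(\xi)$. The derivatives of this cut-off are bounded uniformly in $R$ and $T$, so
$$\|\partial^\beta\widehat G_2\|_1\le C_{\beta,\Lambda}K(R+T)^de^{-T^2/\Lambda}.$$
A bound of the same form therefore holds for $\sup_x(1+|x|)^k|G_2(x)|$ for each $k$, and hence for $|G_2(0)|+\|G_2\|_p$. By dilation, $|G_1(0)|\le\Lp(R+2T)^{d/p}\|G_1\|_p$. It remains to use the inequality $\|G_1\|_p\le(1+\eps)\|G\|_p+C_{p,\eps}\|G_2\|_p$, which is valid for all $p>0$.
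\end{proof}

\begin{lemma}\label{apriori}
Let $f\in X_\alpha$ and $0<p,q\le\infty$. Then $g$ and $h$ coincide a.e.\ with entire functions which have at most polynomial growth on $\R^d$.
\end{lemma}

\begin{proof}
In this proof constants may depend on $f$ and $\alpha$. We claim that $\widehat fe^{c|\xi|^2}\in L_1$ for some $c>0$. For $q\ge1$ this is H\"older's inequality. For $q<1$, note that $\widehat f\in L_\infty+L_2$, so $\widehat fe^{-\eps|\xi|^2}\in L_2$ for all $\eps>0$. Define $\vartheta\in(0,1)$ by $\vartheta/q+(1-\vartheta)/2=1$. Then $|h|^\vartheta(|\widehat f|e^{-\eps|\xi|^2})^{1-\vartheta}\in L_1$, and the claim follows on taking $\eps$ small.

By Fourier inversion, $g$ is entire and $|g(z)|\le C_1e^{C_1|z|^2}$. Let $\lambda=1+C_1$. The function $G(z)=g(y+z)e^{-\pi\lambda z^2}$ satisfies the hypothesis of Lemma \ref{local} with $K=C_1e^{2C_1|y|^2}$, $R=0$ and $\Lambda=2\lambda$. Taking $T=C_2(1+|y|)$ with $C_2$ large, we get $|g(y)|\le C(1+|y|)^{d/p}$. The same argument applies to $\widehat f\in L_1$, with $p$ and $q$ interchanged.
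\end{proof}

\subsection{Idea of the proof}
We shall see that $g(x+iv)$ grows essentially like $e^{2\pi\kappa|x||v|}$ near $\R^d$. Close to a distant point $y$, this is the growth of a function with spectrum in the ball of radius $\kappa|y|$. For such functions the sharp bound is $\Lp(\kappa|y|)^{d/p}\|g\|_p$.

The whole ball is available. If $O$ is symmetric and orthogonal, the chirp $g(x)=e^{i\pi\kappa\langle Ox,x\rangle}$ gives $|h|=1$. Its local frequency at $y$ is $\kappa Oy$, which can be any vector of length $\kappa|y|$. Our extremal functions are localized superpositions of similar chirps.

\section{Proof of the upper bounds in Theorems \ref{th1} and \ref{th2}}\label{sec3}

\subsection{A Phragm\'en--Lindel\"of estimate}
For $d=1$ the next lemma is the classical argument in a sector, as in \cite{Hardy,Vem}. Related estimates in several variables, for the Bargmann transform, can be found in \cite{Dem}. We reduce to one variable by means of the curves $\zeta\mapsto a\zeta+b/\zeta$.

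\begin{lemma}\label{PL}
Let $\eta\ge0$ and let $g$ be entire on $\C^d$. Assume that, for all $x,v\in\R^d$,
$$|g(x)|\le Ke^{\eta|x|},\qquad |g(x+iv)|\le K\exp\Big(\pi\alpha|x|^2+\frac{\pi\kappa^2}\alpha|v|^2+\frac\eta\alpha|v|\Big).$$
Then, for $z=x+iv$ with $\kappa|v|\le\alpha|x|$,
$$|g(z)|\le K\exp\big(2\pi\kappa|x||v|+2\eta|z|\big).$$
\end{lemma}

\begin{proof}
We may assume that $v\ne0$. Let $\theta_0=\arcsin\alpha<\pi/2$, and write $|x|=|z|\cos\theta_1$, $|v|=|z|\sin\theta_1$, so that $0<\theta_1\le\theta_0$. Define $a,b\in\R^d$ by
$$a+b=x/\cos\theta_1,\qquad a-b=v/\sin\theta_1 .$$
Both vectors have length $|z|$, so $a\perp b$ and $|a|^2+|b|^2=|z|^2$. Put $Z(\zeta)=a\zeta+b/\zeta$; then $Z(e^{i\theta_1})=z$. For $\zeta=se^{i\theta}$ with $0\le\theta\le\theta_0$, orthogonality gives
$$|\Re Z|=L\cos\theta,\qquad|\Im Z|=L\sin\theta,\qquad L:=(|a|^2s^2+|b|^2s^{-2})^{1/2}.$$
Consider the harmonic functions
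\begin{align*}
H_1(\zeta)&=\Im\big(|a|^2\zeta^2-|b|^2\zeta^{-2}\big)=L^2\sin2\theta,\\
H_2(\zeta)&=\sqrt2\,\Re\big(e^{-i\pi/4}|a|\zeta+e^{i\pi/4}|b|/\zeta\big)=(\cos\theta+\sin\theta)(|a|s+|b|/s)\ge L,
\end{align*}
and the subharmonic function $u=\log|g\circ Z|-\pi\kappa H_1-\eta H_2$.

On the ray $\theta=0$ the first hypothesis gives $u\le\log K$. On the ray $\theta=\theta_0$ we have $|\Re Z|=\kappa L$ and $|\Im Z|=\alpha L$. There the exponent in the second hypothesis equals $2\pi\alpha\kappa^2L^2+\eta L=\pi\kappa H_1+\eta L$, so again $u\le\log K$.

In the sector, $u$ is bounded above by a multiple of $s^2+s^{-2}$. Take $2<\lambda<\pi/\theta_0$ and subtract from $u$ the positive harmonic function $\eps(s^\lambda+s^{-\lambda})\cos\lambda(\theta-\theta_0/2)$. Applying the maximum principle and letting $\eps\to0$, we obtain $u\le\log K$ in the whole sector. Finally, $H_1(e^{i\theta_1})=2|x||v|$ and $H_2(e^{i\theta_1})\le2|z|$.
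\end{proof}

\subsection{The pointwise estimate}
For $f\in X_\alpha$ define
$$A(f):=\sup_x|g(x)|e^{-\mu|x|},\qquad B(f):=\sup_ve^{-\rho|v|}\int_{\R^d}|h(\xi)|e^{-\pi\alpha|\xi+v/\alpha|^2}d\xi,$$
and $K(f):=\max(A(f),B(f))$. Since $\mu/\alpha=\rho$ and $\mu\le\sqrt\alpha$, a change of variables gives
\begin{equation}\label{BA}
B(f)\le C_d\,\alpha^{-\frac d2}A(\widehat f\,).
\end{equation}
In particular, all these quantities are finite by Lemma \ref{apriori}.

\begin{proposition}\label{point}
For $f\in X_\alpha$, $y\in\R^d$ and $0<\eps<1$,
\begin{equation}\label{key}
|g(y)|\le(1+\eps)\Lp\big(r+C_\eps\sqrt{1+r}\big)^{\frac dp}N_1(f)+\eps e^{-r}K(f).
\end{equation}
\end{proposition}

\begin{proof}
By Fourier inversion and completing the square,
\begin{equation}\label{growth}
|g(x+iv)|\le\exp\Big(\pi\alpha|x|^2+\frac{\pi\kappa^2}\alpha|v|^2\Big)\int_{\R^d}|h(\xi)|e^{-\pi\alpha|\xi+v/\alpha|^2}d\xi .
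\end{equation}
Thus Lemma \ref{PL} applies with $\eta=\mu$ and $K=K(f)$. In the remaining region $\alpha|x|<\kappa|v|$, inequality \eqref{growth} and $\kappa^2/\alpha\le\rho^2$ give $|g(x+iv)|\le K(f)\exp(2\pi\rho^2|v|^2+\rho|v|)$. As $\mu\le\rho$, we conclude that, on all of $\C^d$,
$$|g(x+iv)|\le CK(f)\exp\big(2\mu|x|+2\pi\kappa|x||v|+3\pi\rho^2|v|^2\big).$$

Let $G(z)=g(y+z/\rho)e^{-3\pi z^2}$, so that $G(0)=g(y)$ and $\|G\|_p\le N_1(f)$. Using $\kappa/\rho=\mu$ and $\mu/\rho=\alpha<1$, we get
\begin{align*}
|G(x+iv)|&\le CK(f)\exp\big(2r+2|x|+2\pi r|v|+2\pi|x||v|+6\pi|v|^2-3\pi|x|^2\big)\\
&\le CK(f)e^{2r}\exp\big(-\pi|x|^2+2\pi r|v|+7\pi|v|^2\big).
\end{align*}
Apply Lemma \ref{local} with $R=r$, $\Lambda=7$ and $T=T_0\sqrt{1+r}$. If $T_0=T_0(d,p,\eps)$ is large enough, the error term is at most $\eps e^{-r}K(f)$ for all $r\ge0$.
\end{proof}

\subsection{Conclusion of the proof}
We claim that
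\begin{equation}\label{KN}
K(f)\lesssim N_1(f)+N_2(f).
\end{equation}
Multiplying \eqref{key} by $e^{-r}$ and taking the supremum over $y$, we obtain
\begin{equation}\label{absorb}
A(f)\le C_\eps N_1(f)+\eps K(f).
\end{equation}

Suppose first that $q\ge1$ and $\alpha\le\frac12$. Then $\kappa\approx1$, and H\"older's inequality gives $B(f)\le\alpha^{-\frac d2+\frac d{2q}}\|h\|_q\lesssim N_2(f)$. Now \eqref{KN} follows from \eqref{absorb} with $\eps=\frac12$.

In all other cases $\alpha\gtrsim1$. Put $S=A(f)+A(\widehat f\,)<\infty$. By \eqref{BA}, applied to $f$ and to $\widehat f$, we have $K(f)+K(\widehat f\,)\le C_0S$. Add \eqref{absorb} to the same inequality for $\widehat f$, in which $q$ replaces $p$:
$$S\le C_\eps\big(N_1(f)+\rho^{\frac dq}\|h\|_q\big)+\eps C_0S .$$
Since $\rho^{d/q}\|h\|_q\approx N_2(f)$, a small $\eps$ gives \eqref{KN}.

By \eqref{key} and \eqref{KN}, $\mathcal M(y)\lesssim(1+r)^{d/p}$ and $\mathcal M(y)\le(\Lp+o(1))r^{d/p}$ as $r\to\infty$, uniformly in $\alpha$. These are the upper bounds in Theorem \ref{th2}. For fixed $\alpha$, the last term in \eqref{key} is $o(1)(\|g\|_p+\|h\|_q)$ uniformly in $f$, while $r^{d/p}N_1(f)=(\kappa|y|)^{d/p}\|g\|_p$. This gives the upper bounds in Theorem \ref{th1}. \qed

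\section{Proof of the lower bounds in Theorems \ref{th1} and \ref{th2}}\label{sec4}

\subsection{A cut-off function}
Fix $\chi$ with $0\le\widehat\chi\in C_c^\infty(-\frac12,\frac12)$ and $\chi(0)=1$. Then $|\chi|\le1$ on $\R$, and $|\chi(\zeta)|\le C_k(1+|\zeta|)^{-k}e^{\pi|\Im\zeta|}$ for $\zeta\in\C$ and all $k$. For $0<\delta<\frac14$ set
$$E_y(z):=\chi\big(\delta\kappa(z^2-|y|^2)\big)\exp\Big(-\frac{\pi\delta\kappa^2}\alpha(z-y)^2\Big).$$
Thus $E_y(y)=1$ and $|E_y|\le1$ on $\R^d$. This factor makes the norm of $\widehat f$ negligible.

\begin{lemma}\label{cutoff}
Let $P$ be entire with $|P(z)|\le(1+\mu|z|)e^{2\pi(1-3\delta)\kappa|x||v|}$ for $z=x+iv$. Let $g=PE_y$ and $f(z)=g(z)e^{-\pi\alpha z^2}$. Then $N_2(f)\le C_{k,\delta}(1+r)^{-k}$ for every $k$.
\end{lemma}

\begin{proof}
Fix $\xi$ and put
$$v=-\alpha\xi,\qquad W=\alpha|x|^2+\alpha\kappa^2|\xi|^2,\qquad \Delta=\kappa\big||x|^2-|v|^2-|y|^2\big| .$$
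The function $f$ has Gaussian decay in each tube $\{|\Im z|\le\text{const}\}$. Moving the integration in $\widehat f(\xi)$ to $\R^d+iv$, we find
$$|h(\xi)|\le\int_{\R^d}|g(x+iv)|e^{-\pi W}dx .$$
We have
$$|E_y(x+iv)|\le C_{k,\delta}(1+\Delta)^{-k-1}\exp\Big(2\pi\delta\kappa|x||v|+\frac{\pi\delta\kappa^2}\alpha\big(|v|^2-|x-y|^2\big)\Big).$$
Since $2\kappa|x||v|\le W$ and $\kappa^2|v|^2/\alpha\le W$, the integrand is at most
$$C_{k,\delta}(1+\mu|x+iv|)(1+\Delta)^{-k-1}\exp\Big(-\pi\delta W-\frac{\pi\delta\kappa^2}\alpha|x-y|^2\Big).$$
Next, $\alpha^2+\kappa^2=1$ gives
$$r^2+\mu^2|\xi|^2=\alpha\kappa(|y|^2+|v|^2)+\alpha\kappa^3|\xi|^2\le\Delta+W .$$
In particular, $\mu^2|x+iv|^2\le\Delta+2W$. Hence
$$(1+\mu|x+iv|)(1+\Delta)^{-k-1}e^{-\pi\delta W/2}\le C_{k,\delta}(1+r^2+\mu^2|\xi|^2)^{-k}.$$
Finally, as $\alpha+\kappa^2/\alpha=1/\alpha$,
$$\int_{\R^d}\exp\Big(-\frac{\pi\delta}2\Big(\alpha|x|^2+\frac{\kappa^2}\alpha|x-y|^2\Big)\Big)dx\le\Big(\frac{2\alpha}\delta\Big)^{\frac d2}.$$
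Therefore $|h(\xi)|\le C_{k,\delta}\,\alpha^{d/2}(1+r^2+\mu^2|\xi|^2)^{-k}$ for every $k$. Taking the $L_q$ norm proves the lemma.
\end{proof}

\subsection{The cases of bounded $r$ and of $p=\infty$}\label{bounded}
Take $P=1$ and $\delta=\frac15$, so that $g=E_y$ and $g(y)=1$. If $p=\infty$, then $N_1(f)=1$ and $N_2(f)\lesssim(1+r)^{-1}$, which proves all the lower bounds in this case.

Let $p<\infty$ and $r\le r_0$. For $\alpha\le\frac12$, the Gaussian factor of $E_y$ gives $\|g\|_p\lesssim\alpha^{d/(2p)}\approx\rho^{-d/p}$. For $\alpha\ge\frac12$ we have $\kappa|y|^2\le2r_0^2$, so $|g(x)|\le C_{k,r_0}(1+\kappa|x|^2)^{-k}$ and $\|g\|_p\le C_{r_0}\rho^{-d/p}$. In both cases $N_1(f)+N_2(f)\le C_{r_0}$, whence $\mathcal M(y)\ge1/C_{r_0}$.

\subsection{Construction of extremizers for large $r$}
Let $p<\infty$ and $r\ge1$. After a rotation, $y=(|y|,0,\dots,0)$. Write $z=(z_1,z')\in\C\times\C^{d-1}$, put $\sigma=(1-3\delta)\kappa$, and define the quadratic map
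$$\Psi(z):=\frac\sigma2\big(z_1^2-(z')^2-|y|^2,\ 2z_1z'\big)\in\C^d .$$
It has two properties. First,
\begin{align}
|\Im\Psi(x+iv)|^2&=\sigma^2\big((x_1v_1-\langle x',v'\rangle)^2+|x_1v'+v_1x'|^2\big)\nonumber\\
&=\sigma^2\big(|x|^2|v|^2-|x'|^2|v'|^2+\langle x',v'\rangle^2\big)\le\sigma^2|x|^2|v|^2.\label{psi1}
\end{align}
Second, for real $x$,
\begin{equation}\label{psi2}
|\Psi(x)|=\frac\sigma2\big|(x_1+i|x'|)^2-|y|^2\big|=\frac\sigma2|x-y|\,|x+y| .
\end{equation}

Let $F$ be a Schwartz function with spectrum in the unit ball and $\|\widehat F\|_1=1$, so that $|F(z)|\le e^{2\pi|\Im z|}$. Set
$$P(z):=\frac{|y|+z_1}{2|y|}\,F(\Psi(z)),\qquad g:=PE_y .$$
The linear factor removes the second peak of $F\circ\Psi$, located at $-y$. We have $g(y)=F(0)$. By \eqref{psi1} and $1/|y|\le\mu$, Lemma \ref{cutoff} applies, and so $N_2(f)=o(r^{-d/p})$ uniformly in $\alpha$.

To estimate $\|g\|_p$, let $\tau=\sigma|y|^2$ and note that $\tau\ge r^2/4$. On the half-spaces $\pm x_1>0$ substitute $\pm x=y+u/(\sigma|y|)$. In both cases $u_1>-\tau$ and
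$$\Psi(x)=\Psi_\tau(u):=u+\frac1{2\tau}\big(u_1^2-|u'|^2,\ 2u_1u'\big),$$
and \eqref{psi2} gives $|\Psi_\tau(u)|\ge|u|/2$. Since $|E_y|\le1$ on $\R^d$,
$$(\sigma|y|)^d\|g\|_p^p\le\int_{u_1>-\tau}\Big(\Big|1+\frac{u_1}{2\tau}\Big|^p+\Big|\frac{u_1}{2\tau}\Big|^p\Big)|F(\Psi_\tau(u))|^p\,du .$$
The right-hand side depends only on $\tau$, $p$ and $F$. By dominated convergence it tends to $\|F\|_p^p$ as $\tau\to\infty$. Hence, as $r\to\infty$ and uniformly in $\alpha$,
$$N_1(f)\le(1+o(1))\big((1-3\delta)r\big)^{-\frac dp}\|F\|_p .$$
It follows that
$$r^{-\frac dp}\mathcal M(y)\ge(1-3\delta)^{\frac dp}\frac{|F(0)|}{\|F\|_p}-o(1).$$
Now take the supremum over $F$ and let $\delta\to0$. Together with Section \ref{bounded}, this completes the proof of Theorem \ref{th2}.

For fixed $\alpha$, Theorem \ref{th2} gives \eqref{ST}. Moreover, the functions above satisfy $\|g\|_p\le(1+o(1))(\sigma|y|)^{-d/p}\|F\|_p$ and $\|h\|_q=o(|y|^{-d/p})$, which completes the proof of Theorem \ref{th1}. \qed

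\section{Final remarks and open problems}\label{sec5}

\subsection{Proof of Theorem \ref{th3}}
We use the Mellin transform. It was applied to Beurling's uncertainty principle in \cite{Hed}. Its combination with harmonic measure in a strip appears in recent work on sign uncertainty; see \cite{Edw} and the references there.

{\it Step 1: preliminaries.} Let $Y$ be a real spherical harmonic of degree $k$ with norm $1$ in $L_2(\mathbb S^{d-1})$. For $f\in\mathcal S$ and $\Re z>-d/2$ put
$$\gamma(z):=\pi^{-\frac z2}\Gamma\Big(\frac{z+k}2+\frac d4\Big),\qquad \Xi_f(z):=\frac1{\gamma(z)}\int_{\R^d}f(x)Y\Big(\frac x{|x|}\Big)|x|^{z-\frac d2}dx .$$
The classical formula for the Fourier transform of $Y(x/|x|)|x|^{z-d/2}$ \cite[Chapter III, \S3]{Stein} states that
\begin{equation}\label{fe}
\Xi_{\widehat f}(z)=(-i)^k\,\Xi_f(-z),\qquad|\Re z|<d/2 .
\end{equation}
Thus $\Xi_f$ is entire, and $\log|\Xi_f(z)|\le C(1+|\Im z|)$ in each vertical strip. By the Cauchy--Schwarz inequality on the sphere and Plancherel's theorem for the Mellin transform,
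\begin{equation}\label{planch}
J_m(f)\ge\frac1{2\pi}\sum_\pm\int_\R|\Xi_f(\pm m+it)|^2|\gamma(m+it)|^2dt,
\end{equation}
with equality if $f$ is radial and $k=0$. Let
$$U(\tau):=-\Re\big[(1+i\tau)\log(1+i\tau)\big]=\int_0^\tau\arctan s\,ds,\qquad d\nu(\tau):=\frac{d\tau}{2\cosh(\pi\tau/2)} .$$
Then $\nu$ is a probability measure. By Stirling's formula, uniformly in $m\ge1$ and $\tau\in\R$,
\begin{equation}\label{stirling}
\log|\gamma(m+im\tau)|^2=\log\frac{m!}{(2\pi)^m}-mU(\tau)+O\big(\log(2m(1+|\tau|))\big).
\end{equation}
Summing residues in the lower half-plane for $\Re s>1$ and continuing analytically, we find
$$\int_\R(1+i\tau)^{-s}d\nu(\tau)=2\sum_{n\ge1}\frac{(-1)^{n-1}}{(2n)^s}=2^{1-s}(1-2^{1-s})\zeta(s).$$
Differentiation at $s=-1$ gives $I:=\int U\,d\nu=-12\zeta'(-1)-\frac73\log2$. That is, $D_*^2=2\pi e^I$.

{\it Step 2: proof of \eqref{moments}.} We may assume that $J_m(f)<\infty$ for infinitely many $m$, and then $f\in\mathcal S$. Choose $Y$ with $\Xi_f\not\equiv0$, and $t_0\in\R$ with $\Xi_f(it_0)\ne0$. Write $t=t_0+m\tau$. The harmonic measure of the strip $|\Re z|<m$ at $it_0$ is $\frac12d\nu(\tau)$ on each side. Hence
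$$\log|\Xi_f(it_0)|^2\le\frac12\sum_\pm\int\log|\Xi_f(\pm m+it)|^2d\nu(\tau).$$
Add $\int\log|\gamma(m+it)|^2d\nu(\tau)$ to both sides, and use Jensen's inequality and \eqref{planch}:
$$\log|\Xi_f(it_0)|^2+\int\log|\gamma(m+it)|^2d\nu(\tau)\le\log\big(2J_m(f)\big).$$
By \eqref{stirling} and $|U'|\le\pi/2$, the left-hand side equals $\log(m!\,D_*^{-2m})+O(\log2m)$. This proves \eqref{moments}.

{\it Step 3: sharpness.} Let $k=0$, and let $\mathcal S_0$ be the Fr\'echet space of radial Schwartz functions. Its topology is given by the norms $J_j^{1/2}$, $j\ge0$.

Suppose that $\Xi$ is entire and, for some $c<\pi/4$, is $O(e^{c|\Im z|})$ in each vertical strip. Then $\Xi=\Xi_f$ for some $f\in\mathcal S_0$. Indeed, $|\gamma(s+it)|$ decays like $e^{-\pi|t|/4}$, up to a power of $|t|$. Mellin inversion of $\gamma(z)\Xi(z)$ and $\gamma(z)\Xi(-z)$ therefore gives radial functions $f$ and $\tilde f$ with $|x|^jf,|x|^j\tilde f\in L_2$ for all $j\ge0$. On $\Re z=0$, identity \eqref{fe} extends to radial $L_2$ functions by density. So $\tilde f=\widehat f$, and $f\in\mathcal S_0$.

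Consider the open sets
$$\mathcal U_n:=\big\{f\in\mathcal S_0:\ (J_m(f)/m!)^{1/m}<D_*^{-2}+1/n\ \text{ for some }m\ge n\big\}.$$
By Baire's theorem it suffices to show that each of them is dense. The span of the functions $|x|^{2j}e^{-\pi|x|^2}$ is dense in $\mathcal S_0$, so we fix $f$ in this span. Then $Q:=\Xi_f$ is a polynomial.

Let $\eps>0$. For large $T$, the even, compactly supported function $\min\{U,(T-U)_+\}$ has $\nu$-integral close to $I$, and it has Lipschitz constant $\lambda<\pi/2$. Convolving it with a narrow Gaussian, we get an even, bounded, $\lambda$-Lipschitz function $V$ such that $\widehat V$ has Gaussian decay and
$$V\le U+\eps,\qquad\int V\,d\nu\ge I-\eps .$$
The function
$$\Phi(z):=\int_\R\widehat V(s)\frac{\cosh(2\pi sz)}{\cosh(2\pi s)}\,ds$$
is even and entire, and $\Phi'$ is bounded in vertical strips. Moreover, $\Re\Phi(\pm1+i\tau)=V(\tau)$. Since $\widehat\nu(s)=1/\cosh(2\pi s)$, we also have $\Phi(i\tau)=(V*\nu)(\tau)$. Put
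$$\Xi_m(z):=Q(z)\exp\Big(\frac m2\big(\Phi(z/m)-\Phi(0)\big)\Big).$$

As $V*\nu$ is $\lambda$-Lipschitz, $|\Xi_m(z)|\le C_j|Q(z)|e^{\lambda|\Im z|/2}$ for $|\Re z|\le j$, uniformly in $m$. Hence $\Xi_m=\Xi_{f_m}$ with $f_m\in\mathcal S_0$. Since $\Phi'(0)=0$, we have $\Xi_m\to Q$ pointwise. Equality in \eqref{planch} and dominated convergence now give $J_j(f_m-f)\to0$ for each $j$, that is, $f_m\to f$ in $\mathcal S_0$.

On the other hand, by equality in \eqref{planch} and by \eqref{stirling}, with $C$ independent of $m$,
$$J_m(f_m)\le Cm^C\frac{m!}{(2\pi)^m}e^{-m(I-\eps)}\int_\R(1+|\tau|)^Ce^{m(V-U)}d\tau\le C'm^Cm!\,D_*^{-2m}e^{2\eps m}.$$
Here we used $e^{m(V-U)}\le e^{(m-1)\eps}e^{V-U}$. If $\eps$ is small, then $f_m\in\mathcal U_n$ for all large $m$. So $\mathcal U_n$ is dense.

{\it Step 4: the set $\mathcal G$.} We have $\|fw\|_2^2+\|\widehat fw\|_2^2=\sum a_mJ_m(f)/m!$. If this is finite for some $f\ne0$ and $D>D_*$, then \eqref{moments} gives $S_w(D)<\infty$. Thus every $D>D_*$ belongs to $\mathcal G$.

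Let $D<D'<D_*$, and let $f$ give equality in \eqref{moments}. Then $J_m(f)\le m!\,(D')^{-2m}$ for infinitely many $m>d/2$. Put $a_m=D^{2m}$ for these $m$, and $a_m=0$ otherwise. Then $S_w(D)=\infty$ although $fw,\widehat fw\in L_2$. Hence $D\notin\mathcal G$. \qed

\subsection{The harmonic oscillator}
Up to a unimodular factor, the Schr\"odinger evolution of the harmonic oscillator is the fractional Fourier transform $\mathcal F_\beta$, for which
$$|\mathcal F_\beta f(\xi)|=|\sin\beta|^{-\frac d2}\big|\widehat{f_c}(\xi/\sin\beta)\big|,\qquad f_c(x):=f(x)e^{i\pi c|x|^2},\quad c=\cot\beta .$$
Vemuri \cite{Vem} conjectured that bounds $O(e^{-\pi\alpha|x|^2})$ for $f$ and $\widehat f$ imply the bound $O(e^{-\pi\alpha|\xi|^2/(1+\kappa)})$ for every $\mathcal F_\beta f$. This is proved in \cite{KOR} outside a discrete set of $\beta$, and in \cite{RR} for $d=1$. Time-dependent versions are conjectured in \cite{KOR,Ch}. Lemma \ref{PL} gives the sharp exponent at each time and in each dimension.

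\begin{proposition}
If $|f(x)|\le e^{-\pi\alpha|x|^2}$ and $|\widehat f(\xi)|\le e^{-\pi\alpha|\xi|^2}$ with $0<\alpha<1$, then
$$|\mathcal F_\beta f(\xi)|\le C_{\alpha,\beta,d}\exp\Big(-\frac{\pi\alpha|\xi|^2}{1+\kappa|\sin2\beta|}\Big).$$
The exponent is attained by one of the functions $e^{-\pi(\alpha\pm i\kappa)|x|^2}$.
\end{proposition}

\begin{proof}
We may assume that $\sin2\beta\ne0$, so that $c$ is finite and non-zero. Constants may depend on $\alpha$, $c$ and $d$. By \eqref{growth} and Lemma \ref{PL} with $\eta=0$,
$$|f(x+iv)|\le\alpha^{-\frac d2}\exp\Big(\frac\pi\alpha|v|^2-\pi\alpha\Big(|x|-\frac\kappa\alpha|v|\Big)_+^2\Big).$$
Move the integration in $\widehat{f_c}(\xi)$ to $\R^d-is\xi/|\xi|$, where $s\ge1$. Use polar coordinates and the estimate $\int_{\mathbb S^{d-1}}e^{\lambda\omega_1}d\omega\le C\lambda^{-(d-1)/2}e^\lambda$. This gives
$$|\widehat{f_c}(\xi)|\le Ce^{\pi s^2/\alpha-2\pi s|\xi|}\int_0^\infty\Big(\frac ts\Big)^{\frac{d-1}2}\exp\Big(2\pi|c|st-\pi\alpha\Big(t-\frac{\kappa s}\alpha\Big)_+^2\Big)dt .$$
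Put $t_0=(\kappa+|c|)s/\alpha$ and $\alpha'=\alpha c^2/(\kappa+|c|)^2$. Considering $t\ge\kappa s/\alpha$ and $t<\kappa s/\alpha$ separately, we see that the last exponent is at most
$$\pi(2\kappa|c|+c^2)s^2/\alpha-\pi\alpha'(t-t_0)^2 .$$
Also $t/s\le C(1+|t-t_0|)$. Hence, with $b=1+2\kappa|c|+c^2$,
$$|\widehat{f_c}(\xi)|\le C\exp(\pi bs^2/\alpha-2\pi s|\xi|).$$
For large $|\xi|$ take $s=\alpha|\xi|/b$, and note that $b\sin^2\beta=1+\kappa|\sin2\beta|$. For bounded $\xi$ the estimate is trivial. Sharpness follows from $\Re(\alpha\pm i\kappa-ic)^{-1}=\alpha/(1\mp2\kappa c+c^2)$.
\end{proof}

\subsection{Open problems}
Theorem \ref{th2} concerns the balanced sum $N_1+N_2$. We have not determined the order of the supremum for $N_1+tN_2$ uniformly in $t>0$. This would be needed to describe $M(y)$ itself, uniformly in $y$ and $\alpha$, when $p\ne q$. We also do not know whether $D_*\in\mathcal G$.

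\end{document}
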